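\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\Pb}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Strong Approximation of Heavy-Tailed Random Walks\\
and the Stochastic Geyser Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the stochastic geyser problem of A. R\'enyi one sees a single path of
a random walk, distorted by unknown errors, and has to find the law $F$
of its steps. P. B\'artfai (1966) proved that errors of size $o(\log n)$
do no harm if $F$ has a moment generating function. G. Hal\'asz and
P. Major (1977) showed that some condition on $F$ is needed.

Here the problem is decided for every law: $F$ is determined under errors
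$o(\log n)$ if and only if $\int e^{tx}\di F(x)<\infty$ for some
$t\ne0$. The necessity comes from a strong approximation theorem. Suppose
that there is no such $t$, and that $G$ is obtained from $F$ by any
rearrangement of mass in a bounded interval that preserves the first
three moments there. Then random walks with step laws $F$ and $G$ can be
constructed so that their distance is $o(\log n)$ almost surely. No
moments of $F$ and no regularity of its tails are assumed.

We also show that three moments cannot be replaced by two, and that
$o(\log n)$ cannot be replaced by any fixed rate of smaller order than
$\log n$.
\end{abstract}

\section{The stochastic geyser problem}

Let $S_n=X_1+\dots+X_n$ be a random walk (RW) whose i.i.d.\ steps have
law $F$ on $\R$. An observer receives the sequence $S_n+e_n$ $(n\ge1)$.
Only the order of magnitude of the errors $e_n$ is known, and they may
depend on the whole path. Can the observer find $F$? The question goes
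back to R\'enyi and is called the \emph{stochastic geyser problem},
$S_n$ being the time of the $n$th eruption; see Chapter~2 of Cs\"org\H{o}
and R\'ev\'esz (1981).

We call two laws $F$ and $G$ \emph{indistinguishable} if RWs $S$ and $S'$
with these step laws can be defined on one probability space so that
\begin{equation}
S_n-S'_n=o(\log n)\qquad\mbox{a.s.} \label{eq:ind}
\end{equation}
This says exactly that one and the same sequence of data can come from
either law, with errors $o(\log n)$. We call $F$ \emph{recoverable} if no
$G\ne F$ is indistinguishable from it. Write
$\phi_F(t)=\int e^{tx}\di F(x)\in(0,\infty]$.

The basic positive result is due to B\'artfai (1966); Erd\H{o}s and
R\'enyi (1970) derived it again from their new law of large numbers. It
is the reason why the error $O(\log n)$ in the approximation of RWs by
Brownian motion (BM) of Koml\'os, Major, and Tusn\'ady (1975, 1976),
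abbreviated KMT below, cannot be improved. We need a one-sided form of
it, so a short proof is included.

\begin{thm}[B\'artfai] \label{th:bartfai}
If $\phi_F(t_0)<\infty$ for some $t_0\ne0$, then $F$ is recoverable.
\end{thm}

\begin{proof}
We may suppose $t_0>0$. Consider
\begin{equation}
Z_k=\frac1N\sum_{i=1}^N\exp\bigl(t(S_{ik}-S_{(i-1)k})\bigr)
\label{eq:Z}
\end{equation}
with $N=\lceil e^{\beta k}\rceil$. If $\phi_F(2t)<\infty$ and
$e^\beta>\phi_F(2t)/\phi_F(t)^2$, then Chebyshev's inequality and the
Borel--Cantelli lemma give $Z_k^{1/k}\to\phi_F(t)$ a.s. Under
(\ref{eq:ind}), replacing $S$ by $S'$ changes $Z_k$ by a factor
$e^{o(k)}$. Replacing each step $X'$ of $S'$ by $\min(X',M)$ cannot
increase $Z_k$ when $t>0$. Taking $\beta$ large, we get
$\int e^{t\min(x,M)}\di G\le\phi_F(t)$ for $0<t\le t_0/2$ and every $M$.
So $\phi_G$ is finite on $(0,t_0/2]$. The same limit relation now gives
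$\phi_G=\phi_F$ on $(0,t_0/4]$, whence $G=F$.
\end{proof}

We say that $F$ has \emph{two heavy tails} in the remaining case, when
$\phi_F(t)=\infty$ for all $t\ne0$. The closest earlier work on this case
is that of Hal\'asz and Major (1977). They proved that the problem cannot
be solved in general, even when the errors are bounded. Thus the
hypothesis of Theorem~\ref{th:bartfai} cannot simply be omitted. This
leaves the question of \emph{which} laws are recoverable, and to our
knowledge no necessary and sufficient condition has been known. The laws
in doubt include the Cauchy and Student laws, but also laws with tails
like $\exp(-|x|/\log|x|)$, which are determined by their moments, and
laws whose tails consist of arbitrarily sparse atoms. We shall see in
Theorem~\ref{th:geyser} that none of them is recoverable.

A RW with heavy tails cannot be kept within $O(\log n)$ of a BM, so the
two walks have to be compared with each other. The idea is as follows.
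The statistic (\ref{eq:Z}) reads $F$ from the steep stretches of the path
that have logarithmic length. If both tails are heavy, the likeliest way
to produce such a stretch is to use a few long steps, and these mask the
central part of $F$. Accordingly, the central parts of the two walks are
first coupled on a grid of mesh $K\log n$, where three matching moments
make the error small. Then the gaps of the grid are filled in with the
help of the long steps. At the end of the paper we show that the moment
condition and the rate are both optimal.

\section{Couplings of random walks}

Two classical results will be used to produce couplings. The first is due
to Strassen (1965). Here $E^r$ denotes the closed $r$-neighbourhood of a
set $E$.

\begin{lem} \label{le:strassen}
Let $\mu,\mu'$ be laws on a finite dimensional normed space. If
$\mu(E)\le\mu'(E^r)+p$ for all closed $E$, then they have a coupling
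$(Z,Z')$ with $\Pb\{\|Z-Z'\|>r\}\le p$.
\end{lem}

The second is the extension of the KMT theorem by Sakhanenko (1984); see
also Theorem~A in Shao (1995).

\begin{lem} \label{le:sakh}
There is an absolute constant $c>0$ with the following property. Let
$\xi_1,\dots,\xi_n$ be independent and centered, let $\theta>0$, and
suppose $\theta\,\E(|\xi_j|^3e^{\theta|\xi_j|})\le\E\xi_j^2<\infty$ for
all $j$. Then they can be coupled with independent centered Gaussian
variables $\zeta_j$ of the same variances so that
\[
\E\exp\Bigl(c\theta\max_{k\le n}\Bigl|\sum_{j\le k}(\xi_j-\zeta_j)
\Bigr|\Bigr)\le1+\theta\Bigl(\sum_{j\le n}\E\xi_j^2\Bigr)^{1/2}.
\]
\end{lem}

Let $\varrho(F,G)\in[0,\infty]$ be the infimum of those $\eps>0$ for
which RWs with step laws $F$ and $G$ have couplings, one for each $n$,
with
\[
\Pb\Bigl\{\max_{k\le n}|S_k-S'_k|>\eps\log n\Bigr\}=O(1/n).
\]
We collect four properties of this quantity.

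\emph{(a) The triangle inequality holds.} This follows by gluing two
couplings along their common marginal.

\emph{(b) A common component may be added:} for any law $H$ and
$0\le q\le1$,
\[
\varrho\bigl((1-q)H+qF,\,(1-q)H+qG\bigr)\le\varrho(F,G).
\]
Indeed, use the same $H$-steps at the same times in both walks. Fill the
other places, in order, from an independent coupled pair of sequences of
length $n$.

\emph{(c) Changes inside short intervals are cheap.} Let $F=\sum w_iF_i$
and $G=\sum w_iG_i$ be finite mixtures. Suppose that $F_i$ and $G_i$ have
the same mean and variance and are carried by a common interval of length
$\eta$. Then
\[
\varrho(F,G)\le C_0\eta ,\qquad C_0=6/c .
\]
To see this, use the same random indices $i$ in both walks and condition
on them. Lemma~\ref{le:sakh} applies to the centered steps with
$\theta=1/(2\eta)$. It puts each walk within $(3\eta/c)\log n$ of the
same Gaussian walk, except with probability $(1+\sqrt n)n^{-3/2}$.

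This will be combined with the two-point Gauss quadrature: for every law
on a compact interval there is a law on that interval with at most two
atoms and the same first three moments.

\emph{(d) If $\varrho(F,G)=0$, then $F$ and $G$ are indistinguishable.}
Put $n_j=2^{2^j}$. There are $\eps_j\to0$ and couplings of $n_j$ steps
whose maximal error exceeds $\eps_j2^j$ with probability at most $2^{-j}$,
for all large $j$. Concatenate them independently. By the Borel--Cantelli
lemma, the distance of the walks during the $j$th piece is a.s.\ at most
$O(1)+\sum_{i\le j}\eps_i2^i=o(2^j)$. In that piece
$\log n\ge2^{j-1}\log2$, so (\ref{eq:ind}) follows.

\section{Approximation of a lattice walk on a sparse grid}

We call a law \emph{simple} if it is non-degenerate, is carried by
finitely many points of an arithmetic progression, and has third central
moment zero. In this section $V$ is a RW whose step law is simple, with
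mean $0$, variance $1$, maximal span $d$, and support in $[-A,A]$,
$A\ge1$.

Let $I(u)=\sup_t\,(tu-\log\E e^{tV_1})$. It is analytic near $0$, with
$I''(0)=1$ and $I'''(0)=0$. So there are $u_1\in(0,1]$ and $C_1\ge1$ such
that $|I''(u)-1|\le C_1u^2\le\frac12$ for $|u|\le2u_1$. For $|a|\le u_1$,
tilt the step law exponentially so that its mean becomes $a$, and then
center it. The Cram\'er function of the resulting law is
$I_a(u)=I(a+u)-I(a)-I'(a)u$. Taylor's formula and Hoeffding's lemma give
\begin{gather}
|I_a(u)-u^2/2|\le C_1u^2(u^2+a^2),\qquad I_a(u)\le u^2
\qquad(|u|\le u_1), \label{eq:I1}\\
I_a(u)\ge u^2/(2A^2)\qquad(u\in\R). \label{eq:I2}
\end{gather}

We also need the local limit theorem for large deviations, cf.\ Richter
(1957). For large $k$, uniformly for $v$ in the lattice of $V_k$ with
$|v|\le2u_1k$,
\begin{equation}
\Pb\{V_k=v\}=\frac{d}{\sqrt{2\pi k}}
\exp\Bigl(-kI(v/k)+O\bigl(k^{-1}+v^2k^{-2}\bigr)\Bigr).
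\label{eq:llt}
\end{equation}
To get this form of the error, tilt the mean to $v/k$. The local
Edgeworth expansion (Petrov, 1975, Chapter~VII) is uniform over this
compact family of laws with a fixed finite support. Its term of relative
order $k^{-1/2}$ vanishes at the mean, and the tilted variance is
$1/I''(v/k)=1+O(v^2k^{-2})$.

As in the KMT construction, we proceed from long time intervals to short
ones. It is known that a vanishing third moment improves the quantile
coupling used there; see Mason and Zhou (2012). However, the lattice
costs a constant at every level, so halving the intervals would give too
many levels. We divide each interval into many parts instead, and use the
next lemma in place of the quantile coupling. Let $\gamma$ be the
standard Gaussian measure on $\R^D$ and $\Phi$ the standard normal
distribution function. The isoperimetric inequality of Sudakov and
Tsirelson (1974) and Borell (1975) states that $\gamma(E)=\Phi(t)$
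implies $\gamma(E^r)\ge\Phi(t+r)$.

\begin{lem} \label{le:gauss}
For each $D$ there is a constant $C_D$ with the following property. Let
$T\ge1$, $0<\kappa\le1/C_D$ and $B=\{|z|\le T\}$. Suppose that a law
$\mu$ on $\R^D$ has on $B$ a density $f$ with respect to $\gamma$, and
$|\log f(z)|\le\kappa(1+|z|^2)$ there. Then $\mu$ and $\gamma$ have a
coupling with
\[
\Pb\{|Z-Z'|>C_D\kappa T\}\le\mu(B^c)+C_De^{-T^2/4}.
\]
\end{lem}

\begin{proof}
Put $g=\kappa(1+|z|^2)$ and $c_0=\int e^{(1+|z|^2)/4}\di\gamma$, so that
$\gamma(B^c)\le c_0e^{-T^2/4}$. Let $\kappa\le\frac18$. If
$\gamma(E)=p>0$, Jensen's inequality gives
\begin{equation}
\int_Ee^{g}\di\gamma\le p\,(c_0/p)^{4\kappa},\qquad
\int_Ee^{-g}\di\gamma\ge p\,(c_0/p)^{-4\kappa}. \label{eq:jensen}
\end{equation}
For $p=\Phi(-t)$, $t\ge0$, we have $\log(c_0/p)\le C(1+t)^2$. Also
$(\log\Phi)'(x)\ge(1+t)/C$ for all $x\le-t+(1+t)/2$. Take
$r=4C^2\kappa(1+t)$, which is at most $(1+t)/2$ for small $\kappa$. Then
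\begin{equation}
\Phi(-t+r)\ge p\,(c_0/p)^{4\kappa},\qquad
\Phi(-t-r)\le p\,(c_0/p)^{-4\kappa}. \label{eq:shift}
\end{equation}

Let $E$ be closed. If $\gamma(E)=\Phi(-t)$ with $0\le t\le T$, then
(\ref{eq:jensen}), (\ref{eq:shift}) and isoperimetry give
$\mu(E)\le\gamma(E^r)+\mu(B^c)$. If $\gamma(E)=\Phi(t)$ with
$0\le t\le T$, then $\mu(E^c)\ge\Phi(-t-r)-\gamma(B^c)$, so
$\mu(E)\le\gamma(E^r)+\gamma(B^c)$. If $\gamma(E)<\Phi(-T)$, then
$\mu(E\cap B)\le c_0\Phi(-T)^{1/2}\le c_0e^{-T^2/4}$. In the remaining
case $\gamma(E)\ge1-e^{-T^2/2}$. Now apply Lemma~\ref{le:strassen}.
\end{proof}

\begin{lem} \label{le:grid}
Let $\ell=\ell_n\ge\log n$ be integers with $\ell/\log n\to1$, and let
$\eps>0$. If $K$ is a large enough integer and $m=K\ell$, then the
following holds for all large $n$. For any integers $0=t_0<\dots<t_N$
with $N\le n$ and $m/2\le t_i-t_{i-1}\le m$, the walk $V$ can be coupled
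with a standard BM $W$ so that
\[
\Pb\Bigl\{\max_{i\le N}|V_{t_i}-W(t_i)|>\eps\ell\Bigr\}\le n^{-2}.
\]
\end{lem}

\begin{proof}
Fix an integer $L\ge2$ with $d/\log L\le\eps$, and put
$T=(32LA^2\ell)^{1/2}$. Constants in this proof depend only on $L$ and
the step law. By adding points we may suppose that $N=L^{j_0}$, where
$j_0\le1+\log n/\log L$. For $0\le j<j_0$, a \emph{cell} of level $j$ is
an interval $[t_{iL^{j+1}},t_{(i+1)L^{j+1}}]$. The grid points whose
indices are multiples of $L^j$ divide it into $L$ parts, with lengths
$k_1,\dots,k_L\in[M/2,M]$, where $M=mL^j$. Note that $T^2/M\le C/K$.

\emph{(a) One cell.} Shift the cell to start at $0$, and put
$s_i=k_1+\dots+k_i$, $k=s_L$. We compare the vectors with coordinates
\[
\xi_i=V_{s_i}-\frac{s_i}{k}V_k,\qquad
\zeta_i=W(s_i)-\frac{s_i}{k}W(k)\qquad(0<i<L).
\]
For $x\in\R^{L-1}$ put $x_0=x_L=0$, $w_i=(x_i-x_{i-1})/k_i$ and
$|x|_*^2=\sum k_iw_i^2$. With respect to this Euclidean norm $\zeta$ is a
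standard Gaussian vector. Its Lebesgue density is
\[
g(x)=\sqrt{2\pi k}\,\prod_i(2\pi k_i)^{-1/2}\,e^{-|x|_*^2/2}.
\]
By the Cauchy--Schwarz inequality, $\max_i|x_i|\le\sqrt k\,|x|_*$.

Condition on $V_k=ak$, where $|a|\le T/\sqrt k$. Then $\xi$ lies in a
translate of $(d\mathbb{Z})^{L-1}$. Let $x$ be a point of this lattice
with $|x|_*\le2T$. Then $a$ and the $w_i$ are $O(T/\sqrt M)$, so they are
at most $u_1$ in absolute value if $K$ is large. Since $\sum k_iw_i=0$,
\[
\sum k_iI(a+w_i)-kI(a)=\sum k_iI_a(w_i).
\]
Hence (\ref{eq:llt}) and (\ref{eq:I1}) give
\begin{equation}
\Pb\{\xi=x\mid V_k=ak\}=d^{L-1}g(x)
\exp\Bigl(O\bigl(T^2M^{-1}(1+|x|_*^2)\bigr)\Bigr). \label{eq:cell}
\end{equation}

Let $Q_x$ be the cube of side $d$ centered at $x$. Its diameter in the
norm $|\cdot|_*$ is $O(M^{-1/2})$. Pairing the points $x+y$ and $x-y$
gives
\[
\Pb\{\zeta\in Q_x\}
=g(x)\int_{Q_0}\cosh\langle x,y\rangle_*\,e^{-|y|_*^2/2}\di y
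=d^{L-1}g(x)\,e^{O((1+|x|_*^2)/M)} .
\]
Choose a point $\xi^*$ of $Q_\xi$ according to the law of $\zeta$
conditioned on that cube. The density of $\xi^*$ with respect to the law
of $\zeta$ is constant on each $Q_x$, and equals the ratio of
(\ref{eq:cell}) to $\Pb\{\zeta\in Q_x\}$. So for large $K$,
Lemma~\ref{le:gauss} applies with $\kappa=CT^2/M$. It yields a coupling
in which
\begin{equation}
\max_i|\xi_i-\zeta_i|\le d/2+CT^3M^{-1/2}, \label{eq:onecell}
\end{equation}
except with conditional probability at most
$\Pb\{|\xi^*|_*>T\mid V_k\}+Ce^{-T^2/4}$. When $|V_k|>T\sqrt k$, take
$\xi$ and $\zeta$ independent.

By Hoeffding's inequality, except with probability $2Ln^{-4}$, the
increment of $V$ over the $i$th part is at most $T\sqrt{k_i/(4L)}$ in
absolute value for each $i$. In that case $|V_k|\le T\sqrt k/2$ and
$|\xi|_*\le T/2$, so $|\xi^*|_*\le T$. Thus (\ref{eq:onecell}) fails with
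unconditional probability $O(n^{-4})$.

\emph{(b) All cells.} The same argument in dimension one, without
conditioning and with $a=0$, couples $V_{t_N}$ with $W(t_N)$. The error
is bounded as in (\ref{eq:onecell}), with $M=t_N$. Then go down through
the levels, using (a) conditionally independently in the cells of each
level. By the Markov property, $V$ gets its correct law. Each $\zeta$ has
its Gaussian law whatever was constructed before, so $W$ gets its correct
law too.

At a new point, $V-W$ is a convex combination of its values at the ends
of the cell, plus $\xi_i-\zeta_i$. There are at most $Ln$ cells. So,
except with probability $O(n^{-3})$,
\[
\max_i|V_{t_i}-W(t_i)|\le\frac{(j_0+1)d}2+C\sum_{j\ge0}
\frac{T^3}{\sqrt{mL^j}}\le\frac{\eps\ell}2+d+\frac{C'\ell}{\sqrt K}.
\]
This is less than $\eps\ell$ when $K$ and $n$ are large.
\end{proof}

\section{Filling in the grid by rare long steps}

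Let $F_0$ and $G_0$ be simple laws with mean $0$ and variance $1$. Their
lattices may be different. Choose $A$, $u_1$, $C_1$ to suit both. If
$F_0\ne G_0$, Theorem~\ref{th:bartfai} shows that Lemma~\ref{le:grid}
cannot hold for both laws at all times. The situation changes when two
remote atoms are added. Put
\begin{equation}
\begin{split}
F_1&=(1-p_+-p_-)F_0+p_+\delta_{R_+}+p_-\delta_{-R_-},\\
G_1&=(1-p_+-p_-)G_0+p_+\delta_{R_+}+p_-\delta_{-R_-},
\end{split}
\qquad p_\pm=e^{-\lambda R_\pm}. \label{eq:F1}
\end{equation}
The steps $R_+$ and $-R_-$ will be called \emph{long}, the others
\emph{short}. A unit of displacement by long steps costs about $\lambda$
in the logarithm of the probability, and $\lambda$ will be small.

Given $\eps\in(0,1)$, the parameters are chosen in the following order.
First,
\begin{equation}
\tau_0=\frac{\eps}{48A},\qquad
u_0=\min\Bigl(\frac{u_1}2,\frac{\tau_0}{48C_1A^2}\Bigr),\qquad
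\lambda=\frac{u_0}{6A^2}. \label{eq:par}
\end{equation}
Next, $R_0$ is taken so large that whenever $R_\pm\ge R_0$,
$|r_\pm-R_\pm|\le1$ and $p_\pm/2\le\pi_\pm\le2p_\pm$, one has
\begin{equation}
\begin{gathered}
\pi_++\pi_-\le\tfrac14,\qquad r_\pm\ge4A,\qquad r_\pm^2\pi_\pm\le1,
\qquad\log(4/\pi_\pm)\le2\lambda r_\pm,\\
h_0:=\tfrac12\log\frac1{\pi_++\pi_-}-\log2\ge\frac{12A}{\tau_0}.
\end{gathered} \label{eq:R}
\end{equation}
Fix any $R_\pm\ge R_0$. Let $\eta$ be the reciprocal of a positive
integer, with $\eta(R_\pm+1)\le\eps$. Then a large integer $K$ is chosen,
and finally $n\to\infty$, with
\[
b=\lceil\eta\log n\rceil,\qquad\ell=b/\eta,\qquad m=K\ell .
\]

The \emph{summary} of $m$ steps is the triple $(n_+,n_-,v)$, where
$n_\pm$ are the numbers of long steps of the two kinds and $v$ is the sum
of the short steps. It is \emph{regular} if
\[
p_\pm/2\le n_\pm/m\le2p_\pm,\qquad|v|\le3A\sqrt{m\ell}.
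\]

\begin{lem} \label{le:main}
If $K$ is large enough, the following holds for all large $n$. Let
$(n_+,n_-,v)$ and $(n_+,n_-,v')$ be regular summaries that are possible
for $F_1$ and $G_1$ respectively, with $|v-v'|\le2\eps\ell$. Then the two
RWs conditioned on these summaries have a coupling with
\[
\Pb\Bigl\{\max_{k\le m}|S_k-S'_k|>6\eps\ell\Bigr\}\le n^{-3}.
\]
\end{lem}

\begin{proof}
We show that near every atypical shape of one walk, apart from very
improbable ones, there is a shape that is exponentially more likely for
the other walk. This is enough for Lemma~\ref{le:strassen}. Below, $C_*$
denotes constants independent of $K$ and $n$, while the exponents in
$\ell^{O(1)}$ may depend on $K$. All estimates are uniform in the
summaries.

\emph{(a) Profiles and their probabilities.} Put $n_0=m-n_+-n_-$,
$\pi_\pm=n_\pm/m$, $\pi_0=n_0/m$, $a=v/n_0$ and $a'=v'/n_0$. Then
$|a|,|a'|\le4A/\sqrt K\le u_1$. Subtract $a$ from every step of the first
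walk. In the second walk subtract $a$ from the long steps and $a'$ from
the short ones. This changes $S_k-S'_k$ by at most
$n_0|a-a'|\le2\eps\ell$. Now in both walks the long steps are
$r_+=R_+-a$ and $-r_-=-R_--a$, and the short steps sum to zero.

Divide the $m$ steps into $K/\eta$ pieces of length $b$. Suppose that the
$j$th piece contains $b\alpha_j^\pm$ long steps of the two kinds, and
that its short steps sum to $by_j$. Put
\[
z_j=(\alpha_j^+,\alpha_j^-,y_j),\qquad
\beta_j=1-\alpha_j^+-\alpha_j^-,\qquad u_j=y_j/\beta_j ,
\]
with $u_j=0$ if $\beta_j=0$. Thus $|u_j|\le2A$. We call $z=(z_j)$ the
\emph{profile} of the walk. There are $\ell^{O(1)}$ possible profiles,
and they all satisfy
\begin{equation}
\sum_j(z_j-z^*)=0,\qquad z^*=(\pi_+,\pi_-,0). \label{eq:constr}
\end{equation}
Define
\[
\Lambda(\alpha^+,\alpha^-,y)=r_+\alpha^+-r_-\alpha^-+y,\qquad
x_k(z)=\eta\sum_{j\le k}\Lambda(z_j-z^*),
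\]
and $\|x\|=\max_k|x_k|$. The position of either walk at time $kb$ is
$\ell x_k(z)+kb\Lambda(z^*)$, where $z$ is its profile. For the first
walk the \emph{cost} of a profile is
\begin{gather*}
J(z)=\eta\sum_jc(z_j),\qquad
c(\alpha^+,\alpha^-,y)=h(\alpha^+,\alpha^-)+\beta I_a(y/\beta),\\
h=\alpha^+\log\frac{\alpha^+}{\pi_+}+\alpha^-\log\frac{\alpha^-}{\pi_-}
+\beta\log\frac{\beta}{\pi_0}.
\end{gather*}
Let $\tilde I_{a'}$, $\tilde c$, $\tilde J$ be the corresponding
functions for the second walk. The functions $c$ and $\tilde c$ are
nonnegative and convex.

The conditioned law of the first walk can also be obtained as follows.
Take i.i.d.\ steps that are long with probabilities $\pi_\pm$, and
otherwise have the tilted and centered law belonging to $I_a$. Condition
them on (\ref{eq:constr}). This gives the same law because the density of
the tilt depends only on the summary. By Stirling's formula and
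(\ref{eq:llt}), the condition has probability $\ell^{-O(1)}$. The
multinomial probabilities in a piece are $e^{-bh}b^{O(1)}$. So Chernoff's
bound for the short steps gives, for every possible profile,
\begin{equation}
\Pb\{\mbox{the profile is }z\}\le\ell^{O(1)}e^{-\ell J(z)}.
\label{eq:upper}
\end{equation}

In the other direction, let $z$ satisfy (\ref{eq:constr}). Suppose that
the $b\alpha_j^\pm$ are nonnegative integers, that each $by_j$ lies in
the lattice of a sum of $b\beta_j$ short steps, that $|u_j|\le u_1$, and
that the $\beta_j$ are bounded below by a positive constant. Then
(\ref{eq:llt}) gives
\begin{equation}
\Pb\{\mbox{the profile is }z\}\ge\ell^{-O(1)}e^{-\ell J(z)}.
\label{eq:lower}
\end{equation}
Both estimates hold for the second walk with $\tilde J$.

\emph{(b) The size of a profile.} In parts (b)--(d), $z$ is a possible
profile of the first walk with $J=J(z)\le4$ and $\|x(z)\|\ge\eps$. By
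(\ref{eq:I2}) and the Cauchy--Schwarz inequality,
\begin{equation}
\eta\sum\beta_ju_j^2\le2A^2J,\qquad\eta\sum|y_j|\le2A\sqrt{KJ}.
\label{eq:energy}
\end{equation}
Relative entropy dominates the squared Hellinger distance, so
$h\ge(\sqrt{\alpha^\pm}-\sqrt{\pi_\pm})^2$. Hence
$|\alpha^\pm-\pi_\pm|\le h+2\sqrt{\pi_\pm h}$. If $K\ge4r_\pm^2$, then by
(\ref{eq:R})
\[
r_\pm\,\eta\sum|\alpha_j^\pm-\pi_\pm|
\le r_\pm J+2r_\pm\sqrt{\pi_\pm KJ}\le3\sqrt{KJ}.
\]
Altogether
\begin{equation}
\eps\le\|x(z)\|\le8A\sqrt{KJ}. \label{eq:size}
\end{equation}

\emph{(c) Passing to the second walk.} We replace each $z_j$ by a point
$\hat z_j$ with $\tilde c(\hat z_j)\le c(z_j)$. There are three cases.

If $|u_j|\le u_0$, keep $\alpha_j^\pm$ and multiply $y_j$ by
$1-\omega_j$, where $\omega_j=2C_1(u_j^2+16A^2/K)$. For large $K$ we have
$\omega_j\le1$, and by (\ref{eq:I1})
\[
\tilde I_{a'}\bigl((1-\omega_j)u_j\bigr)
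\le\tfrac12u_j^2(1-\omega_j)^2(1+\omega_j)
\le\tfrac12u_j^2(1-\omega_j)\le I_a(u_j).
\]
By (\ref{eq:energy}) and (\ref{eq:par}), the sum of $\eta|\hat y_j-y_j|$
over these $j$ is at most $16C_1A^2u_0+C_*K^{-1/2}\le2\tau_0/3$, for
large $K$.

If $|u_j|>u_0$ and $\beta_j<\frac12$, keep $\alpha_j^\pm$ and put
$\hat y_j=0$. Here $h\ge h_0$ and $|y_j|\le A$. So the sum of
$\eta|\hat y_j-y_j|$ over these $j$ is at most $4A/h_0\le\tau_0/3$.

If $|u_j|>u_0$ and $\beta_j\ge\frac12$, long steps take over the work of
the short ones. Put $\hat y_j=0$ and increase $\alpha_j^\pm$ by
$|y_j|/r_\pm$, where $\pm$ is the sign of $y_j$. This leaves
$\Lambda(z_j)$ unchanged. As $r_\pm\ge4A$, the coordinate $\beta$ stays
at least $\frac14$ during the change. Therefore
\[
\frac{\partial h}{\partial\alpha^\pm}
=\log\frac{\alpha^\pm\pi_0}{\pi_\pm\beta}
\le\log\frac4{\pi_\pm}\le2\lambda r_\pm ,
\]
and $h$ grows by at most $2\lambda|y_j|$. On the other hand, the term
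$\beta_jI_a(u_j)\ge u_0|y_j|/(2A^2)=3\lambda|y_j|$ disappears.

Let $Y_\pm$ be the sums of $\eta|y_j|$ over the indices of the third case
with the given sign, and let $Y=Y_++Y_-$. We have shown that
$Y\le4/(3\lambda)$ and
\begin{equation}
\tilde J(\hat z)\le J-\lambda Y,\qquad\|x(\hat z)-x(z)\|\le\tau_0 .
\label{eq:hat}
\end{equation}
The constraint (\ref{eq:constr}) may now fail. Its defect is
\[
\Delta=\eta\sum_j(\hat z_j-z^*)
=\Bigl(\frac{Y_+}{r_+},\ \frac{Y_-}{r_-},\ Y_--Y_++\tau\Bigr),
\qquad\mbox{where }\tau=\Lambda(\Delta),\quad|\tau|\le\tau_0 .
\]

\emph{(d) Restoring the constraint, with a gain.} Put
\[
s=\frac{\eps}{16A\sqrt{KJ}},\qquad w=z^*-\frac{1-s}{sK}\,\Delta,\qquad
z'_j=(1-s)\hat z_j+sw .
\]
Then $z'$ satisfies (\ref{eq:constr}). By (\ref{eq:size}) and $J\le4$,
\[
s\le\tfrac12,\qquad sK\ge\frac{\eps\sqrt K}{32A},\qquad
sJ=\frac{9\tau_0^2}{sK}.
\]
In particular $|w-z^*|\le C_*K^{-1/2}$. So for large $K$ the coordinates
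of $w$ satisfy $\alpha^\pm\ge\pi_\pm/2$, $\beta\ge\frac12$ and
$|y|\le u_0\beta$. Bounding $h$ by the $\chi^2$-distance and using
(\ref{eq:I1}), we get
\[
\tilde c(w)\le\frac{4\tau_0^2+C_*Y^2}{(sK)^2}.
\]
Convexity and (\ref{eq:hat}) now give
\begin{align*}
\tilde J(z')&\le(1-s)(J-\lambda Y)+sK\,\tilde c(w)\\
&\le J-\frac{5\tau_0^2}{sK}-\frac{\lambda Y}2+\frac{C_*Y^2}{sK}
\le J-\frac{10\tau_0^2}K .
\end{align*}
The last step holds for large $K$, since $Y$ is bounded and
$sK\to\infty$. Furthermore,
$x_k(z')=(1-s)\bigl(x_k(\hat z)-k\eta\tau/K\bigr)$. Hence by
(\ref{eq:size}) and (\ref{eq:hat}),
\[
\|x(z')-x(z)\|\le s\|x(z)\|+2\tau_0\le\eps/2+\eps/24 .
\]

From now on $K$ is fixed. The coordinates of each $z'_j$ satisfy
$\alpha^\pm\ge s\pi_\pm/2$, $\beta\ge s/2$ and $|y|\le u_1\beta/2$, and
$s$ is bounded below. So $\tilde c$ is Lipschitz in a neighbourhood of
$z'_j$, with a radius and a constant independent of $n$. Round the
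cumulative numbers of long steps of $z'$ to the nearest integers. Then
round the cumulative sums of short steps to the nearest points of the
corresponding lattices of the second walk. The final values $n_+,n_-,0$
need no rounding, so (\ref{eq:constr}) is preserved. Each $z'_j$ moves by
$O(1/b)$. For large $n$ we obtain a profile $z''$ of the second walk to
which (\ref{eq:lower}) applies, with
\begin{equation}
\|x(z'')-x(z)\|\le\eps,\qquad\tilde J(z'')\le J(z)-\tau_0^2/K .
\label{eq:gain}
\end{equation}

\emph{(e) The coupling.} Let $\mu$ and $\mu'$ be the laws of $x(z)$ for
the two walks. Let $E\subset\{\|x\|\ge\eps\}$ with $\mu(E)>0$. Among the
possible profiles of the first walk with $x(z)\in E$, choose one of least
cost. By (\ref{eq:upper}), $\mu(E)\le\ell^{O(1)}e^{-\ell J(z)}$. For
large $n$ this is at most $n^{-3}$ if $J(z)>4$. Otherwise it is at most
$\mu'(E^\eps)$, by (\ref{eq:gain}) and (\ref{eq:lower}). In parts
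(b)--(d) the two walks can be interchanged. Therefore
\begin{equation}
\mu(E)\le\mu'(E^\eps)+n^{-3},\quad\mu'(E)\le\mu(E^\eps)+n^{-3}
\qquad\mbox{if }E\subset\{\|x\|\ge\eps\}. \label{eq:hall}
\end{equation}
Now let $E$ contain a point of norm less than $\eps$. The complement $U$
of $E^{2\eps}$ lies in $\{\|x\|\ge\eps\}$, and $U^\eps$ does not meet
$E$. So (\ref{eq:hall}) gives $\mu'(U)\le1-\mu(E)+n^{-3}$. Thus
$\mu(E)\le\mu'(E^{2\eps})+n^{-3}$ for every $E$.

By Lemma~\ref{le:strassen}, the walks can be coupled within $2\eps\ell$
at all times $kb$, except with probability $n^{-3}$. Inside a piece each
walk moves by at most $b\max r_\pm\le\eps\ell$. Adding the $2\eps\ell$
from part (a), we get the lemma.
\end{proof}

The two constructions can now be put together.

\begin{lem} \label{le:together}
With $\lambda$ as in (\ref{eq:par}) and any $R_\pm\ge R_0$, the laws
(\ref{eq:F1}) satisfy $\varrho(F_1,G_1)\le7\eps$.
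\end{lem}

\begin{proof}
Take $N=\lceil n/m\rceil$ blocks of $m$ steps. First sample the numbers
of long steps in the blocks, using the same numbers for both walks. By
Chernoff's bound, for large $K$ they all satisfy the regularity
condition, except with probability $O(n^{-2})$. Let $t_i$ be the number
of short steps in the first $i$ blocks. In the regular case
$m/2\le t_i-t_{i-1}\le m$.

Given these numbers, apply Lemma~\ref{le:grid} with $\eps/2$ to $F_0$ and
to $G_0$, and glue the two couplings along the BM. This gives the sums
$v_i,v'_i$ of the short steps in the blocks, with
$\max_i|\sum_{j\le i}(v_j-v'_j)|\le\eps\ell$, except with probability
$2n^{-2}$. In particular $|v_i-v'_i|\le2\eps\ell$. By Hoeffding's
inequality all the summaries are regular, except with probability
$O(n^{-2})$.

Finally, given the summaries, fill in the blocks independently by
Lemma~\ref{le:main}. Whenever the hypothesis of one of the lemmas fails,
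use the independent coupling at that stage. Each walk has its correct
law. Except with probability $O(n^{-2})$ their distance never exceeds
$\eps\ell+6\eps\ell$, and $\ell/\log n\to1$.
\end{proof}

\section{The converse of B\'artfai's theorem}

Any law with two heavy tails can supply the long steps needed above.

\begin{lem} \label{le:exchange}
Let $H$ have two heavy tails and let $0<q<1$. If $F_0$ and $G_0$ are
simple laws with the same mean and variance, then
\[
\varrho\bigl((1-q)H+qF_0,\,(1-q)H+qG_0\bigr)=0 .
\]
\end{lem}

\begin{proof}
After an affine change of the steps, the mean is $0$ and the variance is
$1$. Fix $\eps\in(0,1)$ and take $\lambda$, $R_0$ as in Section~4. There
are arbitrarily large $x$ with $H([x,x+\eps])\ge e^{-\lambda x/2}$, for
otherwise $\phi_H(\lambda/4)$ would be finite. The same holds on the
negative half-line. Choose one such interval far out on each side, and
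replace $H$ on each of them by its two-point Gauss quadrature. Call the
result $H^*$. By properties (b) and (c) of Section~2, this moves each of
our two laws by at most $C_0\eps$ in $\varrho$.

The law $H^*$ has atoms at some $R_+$ and $-R_-$, with masses at least
$\frac12e^{-\lambda R_\pm/2}$. Put $p_\pm=e^{-\lambda R_\pm}$ and
$q'=q/(1-p_+-p_-)$. If the intervals are far enough out, then
$R_\pm\ge R_0$ and the measure
\[
(1-q)H^*-q'(p_+\delta_{R_+}+p_-\delta_{-R_-})
\]
is nonnegative. The two modified laws are this measure plus $q'F_1$ and
plus $q'G_1$, respectively. By Lemma~\ref{le:together} and properties (a)
and (b), the distance in question is at most $(7+2C_0)\eps$. Let
$\eps\to0$.
\end{proof}

It remains to remove the lattice and skewness restrictions. This gives
the main approximation theorem of the paper.

\begin{thm} \label{th:main}
Let $F$ have two heavy tails. Let $G$ be a law that agrees with $F$
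outside a bounded interval and satisfies
\begin{equation}
\int x^j\di(G-F)(x)=0\qquad(j=1,2,3). \label{eq:three}
\end{equation}
Then RWs with step laws $F$ and $G$ can be defined on one probability
space so that $S_n-S'_n=o(\log n)$ a.s.
\end{thm}

\begin{proof}
Suppose $G\ne F$. By property (d) it is enough to show that
$\varrho(F,G)=0$. Write $F=(1-q)H+q\mu$ and $G=(1-q)H+q\mu'$. Here
$0<q<1$, $H$ has two heavy tails, and $\mu,\mu'$ are laws on a compact
interval with the same first three moments. Divide this interval into
short ones and apply Gauss quadrature to $\mu$ and $\mu'$ in each. This
preserves three moments, and by (b) and (c) it moves $F$ and $G$
arbitrarily little in $\varrho$. So we may suppose that $\mu$ and $\mu'$
have finite support. We may also suppose that their common variance is
positive, since otherwise they are equal.

For finitely supported laws write $\mu_1\sim\mu_2$ if the distance
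$\varrho$ between $(1-q)H+q\mu_1$ and $(1-q)H+q\mu_2$ is zero. This is an
equivalence relation. Call $\sigma'-\sigma$ an \emph{exchange} if
$\sigma,\sigma'$ are simple laws with the same mean and variance. For an
exchange, Lemma~\ref{le:exchange} shows that
\begin{equation}
\mu_1\sim\mu_1+t(\sigma'-\sigma)\qquad\mbox{whenever }t\ge0,\
t\sigma\le\mu_1 . \label{eq:move}
\end{equation}

\emph{(a) A supply of exchanges.} For any simple $\sigma$ and any real
$x$ there is an exchange $\sigma'-\sigma$ such that $\sigma'$ is carried
by $x+\Q$ and has an atom at $x$. Indeed, start with a symmetric
four-point law that has the mean and variance of $\sigma$. Move its atoms
slightly into $x+\Q$, and put a small mass at $x$. Then solve the
Vandermonde system for the four weights, so as to restore the moments of
orders $0$ to $3$. The weights stay positive by continuity. A finite
subset of $x+\Q$ lies in an arithmetic progression, so the new law is
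simple.

\emph{(b) The difference $\mu'-\mu$ is a combination of exchanges.} For
each irrational atom $x$ of $\mu'-\mu$, part (a) gives an exchange
between $\frac12(\delta_0+\delta_x)$ and a law on $\Q$. Subtracting real
multiples of these, we are left with a signed measure $\nu$ on finitely
many rationals, whose moments of orders $0$ to $3$ vanish. Let $\sigma$
be uniform on a finite symmetric subset of $\Q$ that contains $1$ and the
support of $\nu$. For small $t>0$ the measure $\sigma+t\nu$ is a simple
law, so $t\nu$ is an exchange. Thus
\[
\mu'-\mu=\sum_ic_i(\sigma'_i-\sigma_i)
\]
is a finite real combination of exchanges. Let $E$ be the finite set of
all atoms of the $\sigma_i$ and $\sigma'_i$.

\emph{(c) Keeping the masses nonnegative.} Put
$\mu_{(s)}=\mu+s(\mu'-\mu)$ and fix $s\in[0,1]$. Let $\sigma$ be uniform
on two atoms of $\mu_{(s)}$, and take $t>0$ with
$2t\sigma\le\mu_{(s)}$. For $x\in E$ let $\sigma_x-\sigma$ be an exchange
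in which $\sigma_x$ has an atom at $x$. Put
$\Theta=|E|^{-1}\sum_{x\in E}(\sigma_x-\sigma)$.

For all $s'\in[0,1]$ near $s$ we have $t\sigma\le\mu_{(s')}$. So $|E|$
applications of (\ref{eq:move}) give
$\mu_{(s')}\sim\mu_{(s')}+t\Theta$. The law $\mu_{(s)}+t\Theta$ has
positive mass at every point of $E$. Hence, for $s'$ near $s$, the terms
$(s'-s)c_i(\sigma'_i-\sigma_i)$ can be added to it one at a time by
(\ref{eq:move}); note that the negative of an exchange is an exchange.
We obtain
\[
\mu_{(s)}\sim\mu_{(s)}+t\Theta\sim\mu_{(s')}+t\Theta\sim\mu_{(s')} .
\]
So the class of $\mu_{(s)}$ is locally constant on $[0,1]$, and
$\mu\sim\mu'$.
\end{proof}

The solution of the geyser problem follows at once.

\begin{thm} \label{th:geyser}
A law $F$ on $\R$ is recoverable if and only if $\phi_F(t)<\infty$ for
some $t\ne0$.
\end{thm}

\begin{proof}
One direction is Theorem~\ref{th:bartfai}. If $F$ has two heavy tails,
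its support is infinite. So there are five disjoint bounded Borel sets
$E_i$ of positive $F$-measure. The four equations
\[
\sum_{i=1}^5c_i\int_{E_i}x^j\di F(x)=0\qquad(j=0,1,2,3)
\]
have a nonzero solution with all $|c_i|<1$. Then
$G=(1+\sum c_i\mathbf{1}_{E_i})F$ is a law different from $F$, and
Theorem~\ref{th:main} applies to it.
\end{proof}

With more sets $E_i$ one sees that the laws indistinguishable from such
an $F$ contain an infinite dimensional convex set.

\section{Optimality of the moment condition and of the rate}

Heavy tails can hide a change in the fourth and higher moments. The next
theorem shows that in general they cannot hide a change in the third.
So for a law with two heavy tails and a moment of order greater than two,
(\ref{eq:three}) describes exactly which changes on a bounded interval
are invisible.

\begin{thm} \label{th:third}
Suppose that $\int|x|^{2+\alpha}\di F<\infty$ for some $\alpha>0$, and
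that $G$ agrees with $F$ outside a bounded interval. If $F$ and $G$ are
indistinguishable, then (\ref{eq:three}) holds.
\end{thm}

\begin{proof}
The means and the variances agree, by the law of large numbers and the
central limit theorem. Leaving aside the degenerate case, we may take
them to be $0$ and $1$, and we may take $\alpha\le1$. Put $\nu=G-F$.
Suppose that $\kappa=\int x^3\di\nu\ne0$; by symmetry let $\kappa>0$. For
large $m$ put
\[
z=\sqrt{\alpha\log m},\qquad g(x)=\Phi(x/\sqrt m-z).
\]
Fix $\eps>0$. Average $g$ over the increments of each walk on $m^2$
consecutive blocks of length $m$. With probability tending to one, both
averages are within $m^{-4/5}$ of their expectations, and corresponding
increments differ by at most $\eps\log m$. Since $g$ is increasing, for
large $m$
\begin{equation}
\E g(S'_m)\le\E g(S_m+\eps\log m)+2m^{-4/5}. \label{eq:test}
\end{equation}

Let $Z$ be standard normal and $\Psi(y)=\E\Phi(Z+y)=\Phi(y/\sqrt2)$. Then
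$\Psi'(-z)=m^{-\alpha/4}/(2\sqrt\pi)$ and
$\Psi'''(-z)=(z^2/4-1/2)\Psi'(-z)$. Let $T$ be a sum of $m$ or $m-1$
independent variables, each with law $F$ or $G$. By the Berry--Esseen
inequality (Petrov, 1975, Chapter~V), the distribution function of
$T/\sqrt m$ is within $O(m^{-\alpha/2})$ of $\Phi$. The derivatives of
$\Phi$ have bounded variation, so uniformly in $y$,
\[
\E g^{(j)}(T+y)=m^{-j/2}\bigl(\Psi^{(j)}(y/\sqrt m-z)
+O(m^{-\alpha/2})\bigr)\qquad(j=1,3).
\]
Replace the steps one at a time and use Taylor's formula, with
$\sup|g^{(4)}|=O(m^{-2})$. With sums $T_i$ of $m-1$ terms as above, we
get
\begin{align*}
\E g(S'_m)-\E g(S_m)&=\sum_{i=1}^m\E\int g(T_i+x)\di\nu(x)
=\frac\kappa6\sum_{i=1}^m\E g'''(T_i)+O(m^{-1})\\
&=\Bigl(\frac{\kappa\alpha}{24}+o(1)\Bigr)
\frac{\Psi'(-z)\log m}{\sqrt m}.
\end{align*}
The case $j=1$ gives
\[
\E g(S_m+\eps\log m)-\E g(S_m)=(\eps+o(1))\frac{\Psi'(-z)\log m}{\sqrt m}.
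\]
Since $\frac12+\frac\alpha4<\frac45$, inequality (\ref{eq:test}) implies
$\kappa\alpha/24\le\eps$. This is false for small $\eps$.
\end{proof}

The proof of Theorem~\ref{th:main} gives no explicit rate below $\log n$.
At this level of generality there is none.

\begin{thm} \label{th:rate}
For every positive sequence $f(n)=o(\log n)$ there is a law $F$ with two
heavy tails and the following property. If RWs with step laws $F$ and $G$
can be coupled so that $S_n-S'_n=O(f(n))$ a.s., then $G=F$.
\end{thm}

\begin{proof}
Choose $g(n)\to\infty$ with $g(n)=o(\log n)$ and
$\max_{k\le n}f(k)=o(g(n))$.

\emph{(a) A stable form of Theorem~\ref{th:bartfai}.} Let $F_0$ be any
law on an interval $[-A,A]$. Suppose that for a sequence of values
$n\to\infty$, RWs with step laws $F_0$ and $G_n$ are coupled so that the
event
\[
\Omega_n=\Bigl\{\max_{k\le n}|S_k-S'_k|\le g(n)\Bigr\}
\]
has probability at least $\frac12$. We claim that $G_n\to F_0$ weakly.

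On $\Omega_n$ the first $n$ steps of $S'$ are at most $3g(n)$ in absolute
value, for large $n$. So truncating the steps at $\pm3g(n)$ does not
change them on $\Omega_n$, and changes $G_n$ by $O(1/n)$ in total
variation. We suppose this done. Put $k=\lceil\sqrt{g(n)\log n}\,\rceil$
and $N=\lfloor n/k\rfloor$. On $\Omega_n$, the walk $S'$ moves by at most
$(A+1)k$ during each of $N$ consecutive blocks of length $k$. Hence
\[
\Pb\Bigl\{\max_{j\le k}|S'_j|>(A+1)k\Bigr\}\le1/N .
\]
The steps are smaller than $k$, so the strong Markov property gives
$\Pb\{|S'_k|>r(A+2)k\}\le N^{-r}$ for $r=1,2,\dots$. As $k=o(\log n)$, it
follows that $\E e^{t|S'_k|}=n^{o(1)}$ for every fixed $t>0$.

Therefore $\phi_{G_n}(2t)^k/\phi_{G_n}(t)^{2k}=n^{o(1)}$ for every real
$t$. By Chebyshev's inequality, the statistic (\ref{eq:Z}) for $S'$,
divided by $\phi_{G_n}(t)^k$, tends to $1$ in probability. The same holds
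for $S$ and $F_0$. On $\Omega_n$ the two statistics differ by a factor
$e^{o(k)}$. Thus $\phi_{G_n}(t)\to\phi_{F_0}(t)$ for all $t$, which
proves the claim.

\emph{(b) The construction.} Let $F$ have mass $p_j=e^{-R_j/j}$ at each
of the points $R_j$ and $-R_j$ $(j\ge1)$, and its remaining mass at $0$.
Such a law has two heavy tails. Let $F^{(j)}$ be obtained by moving the
atoms with index greater than $j$ to $0$. We choose increasing sequences
$R_j$ and $n_j$ alternately, starting with $p_1\le\frac14$. Given
$F^{(j)}$, part (a) provides an $n_j$ with this property: any law whose
RW can be kept within $g(n_j)$ of the $F^{(j)}$-walk up to time $n_j$,
with probability at least $\frac12$, is within L\'evy distance $1/j$ of
$F^{(j)}$. Then take $R_{j+1}$ so large that
$p_{j+1}\le4^{-j-1}/n_j$.

With probability tending to one, the $F$-walk has no step of index
greater than $j$ up to time $n_j$, and then it coincides there with an
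$F^{(j)}$-walk. So any $G$ as in the theorem is within distance $1/j$ of
$F^{(j)}$ for all large $j$. Hence $G=F$.
\end{proof}

Thus the class of recoverable laws becomes strictly larger as soon as
$o(\log n)$ is replaced by a fixed smaller bound. We have not determined
this larger class, in particular for the bounded errors considered by
Hal\'asz and Major. Nor does Theorem~\ref{th:third} cover laws without a
moment of order greater than two. For laws of infinite variance, such as
the Cauchy law, it seems possible that fewer than three conditions in
(\ref{eq:three}) suffice.

\begin{thebibliography}{99}

\bibitem{Bar} B\'artfai, P. (1966). Die Bestimmung der zu einem
wiederkehrenden Prozess geh\"orenden Verteilungsfunktion aus den mit
Fehlern behafteten Daten einer einzigen Realisation. \emph{Studia Sci.
Math. Hungar.} 1, 161--168.

\bibitem{Bor} Borell, C. (1975). The Brunn--Minkowski inequality in Gauss
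space. \emph{Invent. Math.} 30, 207--216.

\bibitem{CR} Cs\"org\H{o}, M. and R\'ev\'esz, P. (1981). \emph{Strong
Approximations in Probability and Statistics.} Academic Press, New York.

\bibitem{ER} Erd\H{o}s, P. and R\'enyi, A. (1970). On a new law of large
numbers. \emph{J. Analyse Math.} 23, 103--111.

\bibitem{HM} Hal\'asz, G. and Major, P. (1977). Reconstructing the
distribution from partial sums of samples. \emph{Ann. Probab.} 5,
987--998.

\bibitem{KMT} Koml\'os, J., Major, P. and Tusn\'ady, G. (1975, 1976). An
approximation of partial sums of independent RV's, and the sample DF.
I, II. \emph{Z. Wahrsch. verw. Gebiete} 32, 111--131; 34, 33--58.

\bibitem{MZ} Mason, D.M. and Zhou, H.H. (2012). Quantile coupling
inequalities and their applications. \emph{Probab. Surveys} 9, 439--479.

\bibitem{Pet} Petrov, V.V. (1975). \emph{Sums of Independent Random
Variables.} Springer, Berlin.

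\bibitem{Ric} Richter, W. (1957). Local limit theorems for large
deviations. \emph{Theory Probab. Appl.} 2, 206--220.

\bibitem{Sak} Sakhanenko, A.I. (1984). Rate of convergence in the
invariance principle for variables with exponential moments that are not
identically distributed (in Russian). \emph{Trudy Inst. Mat.
(Novosibirsk)} 3, 4--49.

\bibitem{Sha} Shao, Q.-M. (1995). Strong approximation theorems for
independent random variables and their applications. \emph{J.
Multivariate Anal.} 52, 107--130.

\bibitem{Str} Strassen, V. (1965). The existence of probability measures
with given marginals. \emph{Ann. Math. Statist.} 36, 423--439.

\bibitem{ST} Sudakov, V.N. and Tsirelson, B.S. (1974). Extremal
properties of half-spaces for spherically invariant measures (in
Russian). \emph{Zap. Nauchn. Sem. LOMI} 41, 14--24.

\end{thebibliography}

\end{document}
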